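\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}

\title{A direct proof that inner horns are inner anodyne in simplicial type theory}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A direct proof that inner horns are inner anodyne in STT}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Type theory}
\keywords{homotopy type theory, simplicial type theory, Segal types, inner horns}
\hideLIPIcs
\nolinenumbers

\usepackage{mathtools}
\usepackage{tikz-cd}

\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}
\newcommand{\N}{\mathbb N}
\newcommand{\orth}{\mathrel{\perp}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\ext}{\mathsf{ext}}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\refl}{refl}
\DeclareMathOperator{\fiber}{fib}

\begin{document}

\maketitle

\begin{abstract}
  In \emph{simplicial type theory}, a type is \emph{Segal} when each of its
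  $(2,1)$-horns has a unique filler. Working in homotopy type theory with an
  interval type, de~Jong, Kraus and Ljungstr\"om proved that all inner
  $(n,k)$-horns in a Segal type then have unique fillers. Their proof rests on
  the Leibniz adjunction for the wild category of types.

  We prove the same theorem by writing down the filler. Its value at a point of
  the $n$-simplex is obtained by filling one $(2,1)$-horn, and two short
  calculations show that this operation is inverse to restriction. The argument
  uses no pushouts, no wild categories and no univalence beyond function
  extensionality. It also applies to Segal fibrations.
\end{abstract}

\section{Introduction}

The \emph{simplicial type theory} of Riehl and Shulman~\cite{RS2017} adds a
directed interval to homotopy type theory, in order to treat certain types as
higher categories. From the interval one builds simplices $\Delta^n$ and horns
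$\Lambda^n_k$. A type $X$ is a \emph{Segal type} if maps $\Lambda^2_1 \to X$,
which are composable pairs of morphisms, extend uniquely to triangles
$\Delta^2 \to X$. Associativity and the higher coherences of this composition
are expressed by the same extension property for the other \emph{inner} horns,
those with $0 < k < n$. The main result of de~Jong, Kraus and
Ljungstr\"om~\cite[Theorem~4.9]{dJKL2026} is that Segal types have all of these
extension properties.

The \textbf{contribution} of this paper is a short proof of that result
(\cref{thm:main}). A construction due to Joyal provides, for each point
$x : \Delta^n$, a triangle $r_x : \Delta^2 \to \Delta^n$ that passes through $x$
at a point $s_x : \Delta^2$. The $(2,1)$-horn of this triangle always lies in
$\Lambda^n_k$, and the whole triangle lies in $\Lambda^n_k$ if $x$ does. Writing
$\fil$ for the operation that fills $(2,1)$-horns in~$X$, we extend
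$f : \Lambda^n_k \to X$ by
\[
  \ext(f)(x) \defeq \fil\bigl(\lambda (y : \Lambda^2_1).\, f(r_x\,y)\bigr)(s_x).
\]
If $f$ is already defined on the whole triangle $r_x$, then by uniqueness the
filler is $f \circ r_x$, and the formula returns $f(x)$. This happens when $f$
is the restriction of a map on $\Delta^n$, and it also happens when $x$ lies in
$\Lambda^n_k$. These two cases say that $\ext$ is a left and a right inverse of
restriction, which is the theorem. The details are in
\cref{lem:extension,lem:triangles}.

\subsection{Foundational setup}

Our definitions and hypotheses are those of~\cite{dJKL2026}. The interval is a
postulated set with the structure of a bounded distributive lattice, and neither
totality of its order nor any modality is assumed. The numbers $n$ and $k$ are
internal variables, and Segal types need not be truncated. From homotopy type
theory~\cite{HoTTBook} we need only Martin-L\"of type theory with function
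extensionality and propositional truncation, the latter because it occurs in the
definition of a horn. The proofs below have not been checked in a proof
assistant.

\subsection{Related work}

The earlier proofs known to us follow Joyal's argument for simplicial sets, see
\cite[Proposition~2.3.2.1 and Corollary~2.3.2.2]{LurieHTT}. One exhibits an
inner horn inclusion as a retract of its pushout-product with
$\Lambda^2_1 \to \Delta^2$, and shows that the lifting property passes to
pushout-products and to retracts. Riehl and Shulman carried this out in type
theory for $n = 3$ \cite[Propositions~5.20 and~5.21]{RS2017}.

With an internal interval, closure under pushout-products is the hard step.
In~\cite{dJKL2026} it is deduced from the Leibniz adjunction and the
associativity of the join. The adjunction in turn is obtained from the
equivalence between maps and families, which uses univalence, together with a
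computation of the fibers of pushout-products and pullback-homs. As reported
in~\cite[Section~1.2]{dJKL2026}, Toth has formalized the closure property by
another method, and Bakke has formalized a dependent Leibniz adjunction.

Our proof needs neither closure property. In particular, we do not use or
reprove the Leibniz adjunction, which is of independent interest. We do keep
Joyal's combinatorics: the formulas for $r$ and $s$ in \cref{lem:triangles}, and
their properties, are those in the proof of~\cite[Theorem~4.9]{dJKL2026}. What
we add is \cref{lem:extension}, which passes from these formulas straight to the
theorem. The idea of computing a filler pointwise, by solving a reparametrized
problem at each point, is also familiar from the derivation of Kan filling from
composition in cubical type theory~\cite{CCHM2018}.

\section{Preliminaries}

The \emph{fiber} of $p : Y \to X$ at $x : X$ is
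$\fiber_p(x) \defeq \sum (y : Y)\,(p\,y = x)$, and $p$ is an \emph{equivalence}
if its fibers are contractible. For $i : A \to B$ and a possibly dependent
function $g$ on $B$, we write $i^*g \defeq g \circ i$ and call $i^*$
\emph{restriction} along $i$. We use function extensionality tacitly, and we
rely on two elementary facts.

\begin{description}
\item[Quasi-inverses] A map $\varphi : U \to V$ is an equivalence if and only if
  there is a map $\psi : V \to U$ with $\psi(\varphi\,u) = u$ for all $u$ and
  $\varphi(\psi\,v) = v$ for all $v$ \cite[Sections~4.2 and~4.4]{HoTTBook}. No
  compatibility between the two families of identifications is required.
\item[Equality in subtypes] Let $Q$ be a family of propositions over $B$, let
  $A \defeq \sum (b : B)\,Q(b)$, and let $i : A \to B$ be the first projection.
  We call $i$ a \emph{subtype inclusion} and say that $b$ \emph{lies in} $A$ if
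  $Q(b)$ holds. If $i\,a = i\,a'$, then $a = a'$ \cite[Lemma~3.5.1]{HoTTBook}.
\end{description}

If all values of a map $\varphi : C \to B$ lie in $A$, then pairing them with
their witnesses gives a \emph{lift} $C \to A$, whose composite with $i$ is
$\varphi$ by definition.

\section{Extending Maps from Subtypes}

The following lemma is our only tool. In the application, $i$ will be
$\Lambda^n_k \to \Delta^n$ and $j$ will be $\Lambda^2_1 \to \Delta^2$.

\begin{lemma}[Extension lemma]\label{lem:extension}
  Let $i : A \to B$ be a subtype inclusion and let $j : C \to D$ be any map.
  Suppose that for each $b : B$ we are given a map $r_b : D \to B$ and a point
  $s_b : D$ such that
  \begin{enumerate}[(a)]
  \item $r_b(s_b) = b$;
  \item $r_b(j\,c)$ lies in $A$ for all $c : C$;
  \item if $b$ lies in $A$, then $r_b(d)$ lies in $A$ for all $d : D$.
  \end{enumerate}
  For every type $X$, if $j^* : X^D \to X^C$ is an equivalence, then so is
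  $i^* : X^B \to X^A$.
\end{lemma}
\begin{proof}
  Let $\fil : X^C \to X^D$ be inverse to $j^*$, so that
  \begin{equation}\label{eq:fill}
    \fil(t \circ j) = t \qquad\text{for all } t : D \to X.
  \end{equation}
  By (b), the map $r_b \circ j$ has a lift $h_b : C \to A$. We define
  $\ext : X^A \to X^B$ by
  \[
    \ext(f)(b) \defeq \fil(f \circ h_b)(s_b)
  \]
  and show that it is a quasi-inverse of $i^*$.

  First, let $g : B \to X$ and $b : B$. Since $i \circ h_b \equiv r_b \circ j$,
  we get from \eqref{eq:fill} and (a) that
  \[
    \ext(g \circ i)(b)
    \equiv \fil(g \circ r_b \circ j)(s_b)
    = g(r_b(s_b))
    = g(b).
  \]
  Hence $\ext(i^*g) = g$.

  Second, let $f : A \to X$ and $a : A$, and put $b \defeq i\,a$. By (c), the
  map $r_b$ has a lift $\rho : D \to A$. We have $h_b = \rho \circ j$ and
  $\rho(s_b) = a$, because equations in the subtype $A$ can be checked after
  applying $i$, where the first is trivial and the second is (a). With
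  \eqref{eq:fill}, this gives
  \[
    \ext(f)(i\,a)
    = \fil(f \circ \rho \circ j)(s_b)
    = f(\rho(s_b))
    = f(a).
  \]
  Hence $i^*(\ext f) = f$.
\end{proof}

\section{Application: Inner Horns in Simplicial Type Theory}

In~\cite{dJKL2026}, the theorem is stated in terms of orthogonality. We recall
this notion in \cref{sec:orthogonality} and prove the theorem in
\cref{sec:stt}. The variant for fibrations follows in \cref{sec:fibrations}.

\subsection{Orthogonality}\label{sec:orthogonality}

Consider a square
\[
  \begin{tikzcd}
    A \ar[d,"i"'] \ar[r,"u"] & Y \ar[d,"p"] \\
    B \ar[ur,dashed,"d"] \ar[r,"v"'] & X
  \end{tikzcd}
\]
with a witness of commutativity $\gamma : \prod (a : A)\,(p(u\,a) = v(i\,a))$. A
\emph{diagonal filler} consists of a map $d : B \to Y$, homotopies
$\alpha : \prod (a : A)\,(u\,a = d(i\,a))$ and
$\beta : \prod (b : B)\,(p(d\,b) = v\,b)$, and identifications
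$\theta_a : \ap_p(\alpha_a) \cdot \beta_{i\,a} = \gamma_a$ for $a : A$. This is
\cite[Definition~4.1]{dJKL2026}, with equations between functions written
pointwise.

\begin{definition}[Orthogonality, $i \orth p$]
  We write $i \orth p$ if the type of diagonal fillers is contractible for all
  $u$, $v$ and $\gamma$.
\end{definition}

\begin{lemma}\label{lem:orth-type}
  We have $i \orth (Y \to 1)$ if and only if $i^* : Y^B \to Y^A$ is an
  equivalence.
\end{lemma}
\begin{proof}
  When $X$ is $1$, the components $v$, $\gamma$, $\beta$ and $\theta$ range over
  contractible types. A square is then just a map $u$, and its fillers
  $(d,\alpha)$ form the fiber of $i^*$ at $u$.
\end{proof}

\subsection{Simplicial type theory}\label{sec:stt}

\subsubsection*{Assumption}
We fix a set $I$ and a bounded distributive lattice structure
$(0,1,\sqcap,\sqcup)$ on it, and we denote the lattice order by $\leq$.

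\medskip

For $n : \N$, the \emph{simplex} $\Delta^n$ is the set of sequences
\[
  1 = x_0 \geq x_1 \geq \dots \geq x_n \geq x_{n+1} = 0
\]
in $I$. It is a subtype of $I^{n+2}$, so its elements are equal when their
coordinates are. For $0 \leq m \leq n$, we say that $x$ lies on the
\emph{$m$-th face} if $x_m = x_{m+1}$. The \emph{horn} $\Lambda^n_k$ is the
union of the faces other than the $k$-th,
\[
  \Lambda^n_k \defeq \textstyle\sum (x : \Delta^n)\,
  \exists (0 \leq m \leq n).\ (m \neq k) \wedge (x_m = x_{m+1}),
\]
with subtype inclusion $\lambda^n_k : \Lambda^n_k \to \Delta^n$. For example,
$y : \Delta^2$ lies in $\Lambda^2_1$ exactly when $y_1 = 1$ or $y_2 = 0$.

\begin{definition}[Segal types and inner anodyne maps; {\cite[Definition~4.8]{dJKL2026}}]
  We call $X$ a \emph{Segal type} if $\lambda^2_1 \orth (X \to 1)$, and we call
  a map $i$ \emph{inner anodyne} if $i \orth (X \to 1)$ for all Segal types $X$.
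\end{definition}

\begin{lemma}[Joyal's triangles]\label{lem:triangles}
  Let $0 < k < n$. For each $x : \Delta^n$ we can construct
  $r_x : \Delta^2 \to \Delta^n$ and $s_x : \Delta^2$ satisfying conditions
  (a)--(c) of \cref{lem:extension} for $i \defeq \lambda^n_k$ and
  $j \defeq \lambda^2_1$.
\end{lemma}
\begin{proof}
  We put
  \[
    s_x \defeq (1, x_k, x_{k+1}, 0)
    \qquad\text{and}\qquad
    r_x(y)_m \defeq
    \begin{cases}
      x_m \sqcup y_1 & \text{if } m \leq k,\\
      x_m \sqcap y_2 & \text{if } m > k.
    \end{cases}
  \]
  The sequence $r_x(y)$ starts with $1 \sqcup y_1 = 1$ and ends with
  $0 \sqcap y_2 = 0$. It decreases within each of the two blocks because
  $\sqcup$ and $\sqcap$ are monotone, and between the blocks because
  $x_k \sqcup y_1 \geq x_k \geq x_{k+1} \geq x_{k+1} \sqcap y_2$. So
  $r_x(y) : \Delta^n$. Lying in $\Lambda^n_k$ is a proposition, so in (b) and
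  (c) we may pick a face witnessing the hypothesis.
  \begin{enumerate}[(a)]
  \item As $x$ is decreasing, we have $x_m \sqcup x_k = x_m$ for $m \leq k$ and
    $x_m \sqcap x_{k+1} = x_m$ for $m > k$.
  \item If $y_1 = 1$, then $r_x(y)_1 = 1$ since $1 \leq k$, so $r_x(y)$ lies on
    face $0 \neq k$. If $y_2 = 0$, then $r_x(y)_n = 0$ since $n > k$, so
    $r_x(y)$ lies on face $n \neq k$.
  \item Suppose that $x_m = x_{m+1}$ with $m \neq k$. The indices $m$ and $m+1$
    are then in the same block, so $r_x(y)_m = r_x(y)_{m+1}$ for every $y$.
    \qedhere
  \end{enumerate}
\end{proof}

\begin{theorem}[{\cite[Theorem~4.9]{dJKL2026}}]\label{thm:main}
  For all $n, k : \N$ with $0 < k < n$, the map $\lambda^n_k$ is inner anodyne.
\end{theorem}
\begin{proof}
  Let $X$ be a Segal type. Then $X^{\Delta^2} \to X^{\Lambda^2_1}$ is an
  equivalence by \cref{lem:orth-type}, so $X^{\Delta^n} \to X^{\Lambda^n_k}$ is
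  an equivalence by \cref{lem:extension,lem:triangles}. By \cref{lem:orth-type}
  again, $\lambda^n_k \orth (X \to 1)$.
\end{proof}

\begin{remark}
  The proof of \cref{lem:extension} uses no property of $\fil$ other
  than~\eqref{eq:fill}. Thus, as soon as the restriction map
  $X^{\Delta^2} \to X^{\Lambda^2_1}$ has a left inverse, $X$ has unique fillers
  for all inner horns. Taking $(n,k) = (2,1)$ shows that such a type is Segal.
  We also note that distributivity of $I$ was not used.
\end{remark}

\subsection{Segal fibrations}\label{sec:fibrations}

It is observed in~\cite[Remark~4.11]{dJKL2026} that the theorem holds with an
arbitrary map in place of $X \to 1$. We recover this by running the same
argument for dependent functions. The role of \cref{lem:orth-type} is taken by
the following standard fact (cf.~\cite[Section~2.1]{GWB2026}).

\begin{lemma}\label{lem:orth-sections}
  For $i : A \to B$ and $p : Y \to X$, we have $i \orth p$ if and only if, for
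  every $v : B \to X$, the restriction map
  \[
    i^* : \textstyle\bigl(\prod (b : B)\,\fiber_p(v\,b)\bigr)
    \to \bigl(\prod (a : A)\,\fiber_p(v(i\,a))\bigr)
  \]
  is an equivalence.
\end{lemma}
\begin{proof}
  Fix $v$. Since $\prod$ distributes over $\sum$, a pair $(u,\gamma)$ amounts to
  an element $f$ of the codomain of $i^*$, and a pair $(d,\beta)$ amounts to an
  element $g$ of its domain. By the description of identity types of
  fibers~\cite[Lemma~4.2.5]{HoTTBook}, the type of pairs $(\alpha_a,\theta_a)$
  is equivalent to $(u\,a,\gamma_a) = (d(i\,a),\beta_{i\,a})$, that is, to
  $f(a) = g(i\,a)$. So the type of diagonal fillers is equivalent to the fiber
  of $i^*$ at $f$.
\end{proof}

\begin{proposition}\label{prop:fibrations}
  Given $i$, $j$, $r$ and $s$ as in \cref{lem:extension}, every map
  $p : Y \to X$ with $j \orth p$ satisfies $i \orth p$. In particular,
  $\lambda^2_1 \orth p$ implies $\lambda^n_k \orth p$ for all $0 < k < n$.
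\end{proposition}
\begin{proof}
  Fix $v : B \to X$ and put $P(b) \defeq \fiber_p(v\,b)$. For each $b : B$,
  \cref{lem:orth-sections} applied to $j$ and $v \circ r_b$ gives a map $\fil_b$
  with $\fil_b(t \circ j) = t$ for all $t : \prod (d : D)\,P(r_b\,d)$. Let
  $e_b : r_b(s_b) = b$ be given by (a), and let $h_b$ be the lift of
  $r_b \circ j$ given by (b). For $f : \prod (a : A)\,P(i\,a)$ we define
  \[
    \ext(f)(b) \defeq (e_b)_*\bigl(\fil_b(f \circ h_b)(s_b)\bigr),
  \]
  where $(-)_*$ is transport in $P$. By \cref{lem:orth-sections}, it is enough
  to show that $\ext$ is a quasi-inverse of $i^*$.

  For $g : \prod (b : B)\,P(b)$, the dependent action of $g$ on $e_b$ gives
  \[
    \ext(g \circ i)(b) = (e_b)_*\bigl(g(r_b(s_b))\bigr) = g(b).
  \]

  For the other composite, write $A \equiv \sum (b : B)\,Q(b)$ and note that
  \begin{equation}\label{eq:transport}
    e_*(f(b',w')) = f(b,w)
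    \qquad\text{for all } e : b' = b,\ w' : Q(b'),\ w : Q(b).
  \end{equation}
  Indeed, by path induction we may take $e$ to be $\refl$, and then $w' = w$
  because $Q(b)$ is a proposition. Now let $a : A$, put $b \defeq i\,a$, and let
  $\rho$ be the lift of $r_b$ given by (c). Using \eqref{eq:transport} with
  $\refl$ gives $f \circ h_b = f \circ \rho \circ j$. Using it with $e_b$ then
  gives
  \[
    \ext(f)(i\,a) = (e_b)_*\bigl(f(\rho(s_b))\bigr) = f(a).
  \]
  The claim about horns follows from \cref{lem:triangles}.
\end{proof}

\section{Conclusions}

We have derived the unique filling of inner horns, for Segal types
(\cref{thm:main}) and for Segal fibrations (\cref{prop:fibrations}), from an
explicit formula. Two features of the argument account for the absence of the
coherence problems met in~\cite{dJKL2026}. First, conditions (b) and (c) are
used one at a time. They are never combined into a map out of a pushout, so no
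gluing data has to be tracked. Second, we give a quasi-inverse of restriction,
and its two homotopies need not be compatible with each other. As a result, the
proofs of \cref{lem:extension,lem:triangles} never compare two identifications.

\section*{Declaration of generative AI use}
The argument and the text of this paper were produced by a generative AI system.

\end{document}
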